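\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cX}{\mathcal X}

\title{Evasive sets beyond the twisted-variety barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_k=1+\frac12+\dots+\frac1k$. Lim, Nie and Zeng found sets of size $\Omega(q^{n-k})$ in $\F_q^n$ that meet every $k$-dimensional variety of degree at most $d$ in $O_{d,k}(n^{H_k})$ points. They used twisted complete intersections, and asked whether other twisted varieties can have much smaller degree. We improve their bound to $O_{d,k}(n^{H_k-1/2}\sqrt{\log n})$, for sets of size at least $q^{n-k}$ and over every finite field. We also answer their question negatively in characteristic zero and in large characteristic: every twisted variety of codimension $k$ in $\PP^n$ has degree $\Omega_k(n^{H_k})$.
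\end{abstract}

\section{Introduction}

A \emph{variety} is a Zariski closed set over an algebraically closed field. It need not be irreducible, and its degree is the sum of the degrees of its irreducible components. A set $S\subset\F_q^n$ is \emph{$(d,k,r)$-evasive} if $|S\cap X|<r$ for every variety $X\subset\Fb^{\,n}$ of dimension $k$ and degree at most $d$. Slicing by parallel subspaces gives $|S|<rq^{n-k}$. The problem, discussed by Sudakov and Tomon \cite{ST}, is to find the least $r$ for which the size $\Omega(q^{n-k})$ is attained as $q\to\infty$.

A variety $V\subset\PP^n$ of codimension $k$ is \emph{$d$-twisted} if it has finite intersection with every variety of dimension $k$ and degree at most $d$. By B\'ezout's theorem, its rational points form an evasive set with $r=d\deg V+1$. We write $H_k=1+\frac12+\dots+\frac1k$.

\subsection*{Previous results}

Dvir and Lovett \cite{DL} obtained $r$ of order $n^k$ for $d=1$, and Dvir, Koll\'ar and Lovett \cite{DKL} treated general $d$ with a larger $r$. The best general bound known to us is
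\[
r=O_{d,k}(n^{H_k})\qquad(q\text{ large}),
\]
due to Lim, Nie and Zeng \cite[Theorem 1.1]{LNZ}. They construct $d$-twisted complete intersections of degree $O_{d,k}(n^{H_k})$ and show that this degree is optimal among complete intersections \cite[Theorem 1.2]{LNZ}. They leave open whether other twisted varieties do better.

In the single case $d=k=1$, F\"uhrer and Taranchuk \cite{FT} obtain the stronger bound $r=O(\sqrt n)$ from a sum of norm forms. The recent explicit constructions of \cite{BCC} concern a different regime, namely sets of size $q^{(1-\varepsilon)n}$ with $\varepsilon$ fixed.

\subsection*{New results}

\begin{theorem}\label{main}
For all $d,k\ge1$ there is a constant $C_{d,k}$ with the following property. For every $n\ge\max(k,2)$ and every prime power $q$, there is a polynomial map $\F_q^n\to\F_q^k$ all of whose fibres are $(d,k,r)$-evasive, where
\[
r=C_{d,k}\,n^{H_k-1/2}\sqrt{\log n}.
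\]
In particular, there is a $(d,k,r)$-evasive set of size at least $q^{n-k}$.
\end{theorem}

This improves \cite[Theorem 1.1]{LNZ} by a factor of order $\sqrt{n/\log n}$ for all $d$ and $k$, and it removes the assumption that $q$ is large. For $k=2,3,4$, the exponents $\frac32,\frac{11}6,\frac{25}{12}$ become $1,\frac43,\frac{19}{12}$. For curves and for planes we also have explicit constructions without the logarithm.

\begin{theorem}\label{explicit}
Let $n\ge2$ and let $q$ be any prime power.
\begin{enumerate}
\item[(a)] For every $d$ there is an explicit polynomial map $\F_q^n\to\F_q$ whose fibres are $(d,1,O_d(\sqrt n))$-evasive.
\item[(b)] There is an explicit polynomial map $\F_q^n\to\F_q^2$ whose fibres meet every affine plane in at most $2n+O(\sqrt n)$ points.
\end{enumerate}
\end{theorem}

Our second main result removes the complete intersection hypothesis from the lower bound of Lim, Nie and Zeng. No smoothness is assumed.

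\begin{theorem}\label{barrier}
For every $k\ge1$ there is $c_k>0$ with the following property. Let $n>k$, and let the ground field be algebraically closed, of characteristic zero or of characteristic sufficiently large in terms of $n$. Then every $1$-twisted variety of codimension $k$ in $\PP^n$ has degree at least $c_kn^{H_k}$.
\end{theorem}

Together with \cite[Theorem 1.2]{LNZ}, this shows that the least degree of a $d$-twisted variety in these characteristics is $\Theta_{d,k}(n^{H_k})$. So over large prime fields, Theorem~\ref{main} is out of reach of B\'ezout's bound applied to any twisted variety. Our construction instead allows curves in the intersection, provided that they are not defined over $\F_q$.

Theorem~\ref{barrier} rests on the following statement. For an irreducible projective variety $W$ of positive dimension, let $\pi(W)$ be the geometric genus of a general linear curve section.

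\begin{theorem}\label{planes}
Let $W\subset\PP^n_\C$ be irreducible, of dimension $m$ and codimension $c\ge1$. Let $s,j\ge1$ be integers such that
\[
\pi(W)\le s\deg W\qquad\text{and}\qquad m\ge c(12s+7)^j+j .
\]
Then $W$ is a union of $j$-planes.
\end{theorem}

We do not prove that the exponent in Theorem~\ref{main} is optimal, and our proof of Theorem~\ref{barrier} does not cover small characteristic.

Section~\ref{sec:ev} proves Theorems~\ref{main} and~\ref{explicit}. Sections~\ref{sec:pl} and~\ref{sec:bar} are independent of it and prove Theorems~\ref{planes} and~\ref{barrier}.

\subsection*{Standard facts}

We use the following facts about degrees freely (see \cite{He,Fu}).
\begin{itemize}
\item B\'ezout's inequality: $\deg(X\cap X')\le\deg X\cdot\deg X'$.
\item The zero set of any collection of polynomials of degree at most $d$ in $\ell$ variables has degree at most $d^\ell$.
\item An irreducible variety of dimension $j$ and degree $e$ is the zero set of polynomials of degree at most $e$, and it spans a subspace of dimension at most $j+e-1$.
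\end{itemize}

We write $h_Y(t)$ for the Hilbert function of a projective variety $Y$. For affine $Y$ we use the projective closure, so $h_Y(t)$ is the dimension of the space of functions on $Y$ given by polynomials of degree at most $t$. If $Y$ is projective and the hyperplane $\Pi$ contains no component of $Y$, then multiplication by the equation of $\Pi$ gives
\begin{equation}\label{diff}
h_Y(t)-h_Y(t-1)\ge h_{Y\cap\Pi}(t).
\end{equation}

\section{The evasive sets}\label{sec:ev}

Write $X(\F_q)=X\cap\F_q^n$, whether or not $X$ is defined over $\F_q$.

As in \cite{Bu,LNZ}, random polynomials of degrees about $n^{1/k},\dots,n^{1/2}$ cut all the test varieties down to curves. In \cite{LNZ} the last polynomial has degree about $n$. We use $\Phi+g$ instead, where $g$ is random of degree about $\sqrt n$ and $\Phi$ is a sum of norm forms. The random part handles the curves of large degree. The part $\Phi$ handles all curves of small degree, whatever $g$ is.

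\subsection{Curves of small degree}

For $a\ge1$, fix a basis $\omega_1,\dots,\omega_a$ of $\F_{q^a}$ over $\F_q$ and put
\[
N_a(z_1,\dots,z_a)=\prod_{i=0}^{a-1}\bigl(\omega_1^{q^i}z_1+\dots+\omega_a^{q^i}z_a\bigr)\in\F_q[z_1,\dots,z_a].
\]
If $\gcd(a,\rho)=1$, then $\F_{q^a}$ and $\F_{q^\rho}$ are linearly disjoint over $\F_q$. The coefficients of each factor are then independent over $\F_{q^\rho}$, so $N_a$ has no nontrivial zero in $\F_{q^\rho}^a$. When $N_a$ is applied to fewer than $a$ variables, we pad with zeros.

The next lemma combines the norm sums of \cite{FT} with a comparison of pole orders as in \cite{DKL}.

\begin{lemma}\label{norm}
Let $T\ge1$, and let $1<a_1<\dots<a_s$ be integers that have no prime factor $\le T$ and satisfy $\sum a_i\ge n$. Split the $n$ coordinates into blocks $x^{(i)}$ of size at most $a_i$, and put
\[
\Phi=\sum_{i=1}^sN_{a_i}(x^{(i)}).
\]
Let $g\in\F_q[x_1,\dots,x_n]$ have degree at most $T$, and let $Y\subset\Fb^{\,n}$ be an irreducible curve of degree at most $T$. Then $\Phi+g$ takes each value at most $a_s\deg Y$ times on $Y(\F_q)$.
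\end{lemma}

\begin{proof}
Note that every $a_i$ exceeds $T$. If $Y$ differs from its Frobenius conjugate $Y'$, then
\[
|Y(\F_q)|\le|Y\cap Y'|\le(\deg Y)^2\le a_s\deg Y .
\]
So assume that $Y$ is defined over $\F_q$. By B\'ezout's inequality it suffices to show that $\Phi+g$ is not constant on $Y$.

Choose a place $P$ of the function field $\F_q(Y)$ at which some coordinate has a pole. Let $\F_{q^\rho}$ be its residue field and let $w=-\operatorname{ord}_P$, with $w(0)=-\infty$. Let $w_i$ be the maximum of $w$ over the coordinates in block $i$, and let $w^*=\max_iw_i\ge1$. The pole divisor of a coordinate has degree at most $\deg Y$. Hence $\rho w^*\le T$, and in particular $\rho$ is coprime to every $a_i$.

Let $\varpi$ be a uniformizer at $P$. If block $i$ is not identically zero on $Y$, then $\varpi^{w_i}x^{(i)}$ is regular at $P$ and reduces to a nonzero vector over $\F_{q^\rho}$. The form $N_{a_i}$ does not vanish at that vector, so
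\[
w\bigl(N_{a_i}(x^{(i)})\bigr)=a_iw_i .
\]
The positive numbers among the $a_iw_i$ are distinct. Indeed, if $1\le w_i\le T$, then $a_i$ is recovered from $a_iw_i$ by deleting all prime factors $\le T$. Therefore
\[
w(\Phi)=\max_ia_iw_i>Tw^*\ge w(g).
\]
Thus $\Phi+g$ has a pole at $P$ and is not constant.
\end{proof}

\subsection{Random polynomials}

If $Y\subset\Fb^{\,n}$ is irreducible of dimension $j$, then some $j$ coordinates are algebraically independent on $Y$. Hence
\begin{equation}\label{hdim}
h_Y(t)\ge\binom{t+j}{j}.
\end{equation}
If $Y$ is an irreducible curve of degree greater than $T$, a general hyperplane meets it in more than $T$ distinct points. Any $t+1$ points impose independent conditions on forms of degree $t$, so \eqref{diff} gives
\begin{equation}\label{hcurve}
h_Y(T)\ge\sum_{t=0}^T(t+1)=\binom{T+2}{2}.
\end{equation}

\begin{lemma}\label{random}
Let $\mathcal Y$ be a family of at most $q^M$ varieties in $\Fb^{\,n}$, each satisfying $h_Y(t)>M+1$. For any $\Phi\in\F_q[x_1,\dots,x_n]$ there is $g\in\F_q[x_1,\dots,x_n]$ of degree at most $t$ such that $\Phi+g$ is nonconstant on every $Y\in\mathcal Y$.
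\end{lemma}

\begin{proof}
Fix $Y$. Among polynomials $g$ over $\Fb$ of degree at most $t$, those with $\Phi+g$ constant on $Y$ form either the empty set or an affine subspace of codimension $h_Y(t)-1>M$. An affine subspace of dimension $e$ projects injectively to some $e$ coordinates, so it has at most $q^e$ points over $\F_q$. Thus a uniformly random $g$ over $\F_q$ fails for $Y$ with probability less than $q^{-M}$. Now take the union bound.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

All constants in this proof depend only on $d$ and $k$. A \emph{test variety} is a variety in $\Fb^{\,n}$ of dimension at most $k$ and degree at most $d$. Put $\ell=k+d-1$.

We construct polynomials $f_j$ over $\F_q$ of degree at most $D_j=O(n^{1/j})$ for $j=k,\dots,2$, and families $\cX_j$ of irreducible varieties for $j=k,\dots,1$. With $\Delta_j=d^{\ell+1}\prod_{i=j+1}^kD_i$, they will satisfy:
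\begin{enumerate}
\item[(i)] Each member of $\cX_j$ has dimension at most $j$ and degree at most $\Delta_j$, and $|\cX_j|\le q^{B_jn}$ for a constant $B_j$.
\item[(ii)] For every test variety $X$ and all $c_{j+1},\dots,c_k\in\F_q$, the set
\[
\{x\in X(\F_q):f_i(x)=c_i\text{ for }j<i\le k\}
\]
is covered by members of $\cX_j$ whose degrees sum to at most $\Delta_j$.
\end{enumerate}

\emph{The family $\cX_k$.} Let $X$ be an irreducible test variety with $X(\F_q)\neq\emptyset$. The affine span $L\subset\Fb^{\,n}$ of $X(\F_q)$ is defined over $\F_q$ and has dimension at most $\ell$. Let $E$ be the space of polynomials on $L$ of degree at most $d$, with coefficients in $\F_q$, that vanish on $X(\F_q)$. Let $X'\subset L$ be the zero set of $E$.

Vanishing on $X(\F_q)$ is a system of linear conditions over $\F_q$. So the equations of $X$ of degree at most $d$ restrict on $L$ to $\Fb$-linear combinations of elements of $E$. Consequently
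\[
X(\F_q)\subset X'\subset X,\qquad \deg X'\le d^\ell .
\]
There are at most $q^{(\ell+1)n}$ choices of $L$, and $q^{O(1)}$ choices of $E$ for each $L$. Let $\cX_k$ consist of the irreducible components of all the varieties $X'$. Then (i) holds. So does (ii), because a test variety has at most $d$ components.

\emph{From $\cX_j$ to $\cX_{j-1}$, for $j\ge2$.} Take $D_j=O(n^{1/j})$ with $\binom{D_j+j}{j}>B_jn+1$. By \eqref{hdim} and Lemma~\ref{random}, some $f_j$ of degree at most $D_j$ is nonconstant on every $j$-dimensional member of $\cX_j$. Let $\cX_{j-1}$ consist of the components of the varieties $Y\cap\{f_j=c\}$, for $Y\in\cX_j$ and $c\in\F_q$.

Each such intersection has dimension at most $j-1$ and degree at most $D_j\deg Y$. This gives (ii) and the dimension and degree bounds in (i). Also $|\cX_{j-1}|\le q\Delta_{j-1}|\cX_j|$ and $\Delta_{j-1}=O(n^k)\le2^{O(n)}$, which completes (i).

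\emph{The last polynomial.} Take $T=O(\sqrt n)$ with $\binom{T+2}2>B_1n+1$. By the prime number theorem, the primes in $(D/2,D]$ have sum $\Omega(D^2/\log D)$. So we can choose $D=O(\sqrt{n\log n})$ such that $D\ge2T$ and this sum is at least $n$. Define $\Phi$ as in Lemma~\ref{norm}, with these primes as the $a_i$.

By \eqref{hcurve} and Lemma~\ref{random}, there is $g$ of degree at most $T$ such that $f_1=\Phi+g$ is nonconstant on every curve in $\cX_1$ of degree greater than $T$. For every $Y\in\cX_1$, the polynomial $f_1$ then takes each value at most $D\deg Y$ times on $Y(\F_q)$. This is trivial for points, it is B\'ezout's inequality for curves of degree greater than $T$, and it follows from Lemma~\ref{norm} for the remaining curves.

By (ii), each fibre of $(f_1,\dots,f_k):\F_q^n\to\F_q^k$ meets each test variety in at most
\[
D\Delta_1=O\bigl(\sqrt{n\log n}\cdot n^{1/2+\dots+1/k}\bigr)=O\bigl(n^{H_k-1/2}\sqrt{\log n}\bigr)
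\]
points. The largest fibre has at least $q^{n-k}$ points. \qed

\subsection{Proof of Theorem~\ref{explicit}}

(a) Apply Lemma~\ref{norm} with $T=d$, $g=0$, $s=\lceil\sqrt{2n}\rceil$ and $a_i=1+i\cdot d!$. Each fibre of $\Phi$ meets each one-dimensional variety of degree at most $d$ in at most $da_s=O_d(\sqrt n)$ points.

\medskip
(b) Let $t$ be least with $t(t+1)\ge2n$, so that $t(t+1)=2n+O(\sqrt n)$. Split the coordinates into blocks $x^{(a)}$ of size at most $a$, for $1\le a\le t$, and put
\[
f=\sum_{a=1}^tN_a(x^{(a)}),\qquad g=\sum_{a=1}^tN_{a+1}(x^{(a)}).
\]
The $\F_q$-points of any plane lie in a plane $L$ defined over $\F_q$. By B\'ezout's inequality, it suffices to show that $f$ and $g$ are not both constant on an irreducible curve $Y\subset L$. Let $a$ be the largest index for which $x^{(a)}$ is nonconstant on $L$.

Suppose first that the affine map $x^{(a)}|_L$ has rank two. In coordinates $u,v$ on $L$ over $\F_q$, the leading form of $f|_L$ is $\prod_i(\alpha^{q^i}u+\beta^{q^i}v)$, where $\alpha,\beta\in\F_{q^a}$ are independent over $\F_q$. Its zeros lie in $\PP^1(\F_{q^a})\setminus\PP^1(\F_q)$. Likewise the zeros of the leading form of $g|_L$ lie in $\PP^1(\F_{q^{a+1}})\setminus\PP^1(\F_q)$. These sets are disjoint, but a point at infinity of $Y$ would lie in both.

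Otherwise the rank is one. Choose $u,v$ over $\F_q$ so that $x^{(a)}|_L$ depends only on $u$. Let $b<a$ be the largest index for which $x^{(b)}|_L$ depends on $v$. Then $u^a$ and $v^b$ occur in $f|_L$, and every other monomial $u^iv^j$ that occurs has $i/a+j/b<1$.

Let $w$ be the pole order at a place of $Y$ where $u$ or $v$ has a pole. Each of the other monomials has pole order less than $\max(aw(u),bw(v))$. So if $f$ is constant on $Y$, then $aw(u)=bw(v)>0$. In the same way, if $g$ is constant on $Y$, then $(a+1)w(u)=(b+1)w(v)$. The two equations force $a=b$, a contradiction. \qed

\section{Small sectional genus forces linear subspaces}\label{sec:pl}

In this section we work over $\C$ and prove Theorem~\ref{planes}. We first find a large family of lines in $W$. We then show that this family is a component of a set defined by few equations of low degree.

\subsection{Many lines}

We use two forms of bend-and-break.
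\begin{enumerate}
\item[(B1)] (Miyaoka--Mori \cite{MM}; see \cite[Theorem II.5.8]{Ko}.) Let $X$ be smooth and projective of dimension $m$, let $H$ be a nef divisor, and let $C$ be an irreducible curve with $K_X\cdot C<0$. Through every point of $C$ there is a rational curve $R$ with $H\cdot R\le2m\,(H\cdot C)/(-K_X\cdot C)$.
\item[(B2)] (Mori; see \cite[Proposition 3.2]{De}.) On a projective variety, a positive-dimensional family of rational curves through two fixed distinct points degenerates to a reducible or nonreduced effective cycle of the same degree through these points.
\end{enumerate}

\begin{lemma}\label{lines}
Let $W\subset\PP^n$ be irreducible of dimension $m$, with $\pi(W)\le s\deg W$ for an integer $s\ge1$. Put $b=12s+6$. If $m\ge b$, then the lines in $W$ through a general point form a family of dimension at least $m-b$.
\end{lemma}

\begin{proof}
We begin with a slicing observation. Let $1\le u\le m$. Let $I_u$ be the variety of pairs $(x,\Lambda)$, where $\Lambda$ is a linear space of codimension $m-u$ and $x\in W\cap\Lambda$. It is irreducible, being a Grassmann bundle over $W$. For general $\Lambda$, the section $W\cap\Lambda$ is irreducible of dimension $u$, with the same degree and the same $\pi$ as $W$.

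Among the spaces $\Lambda$ through $x$, containing a given line through $x$ has codimension $m-u$. Containing a given smooth conic through $x$ has codimension $2(m-u)$. Counting dimensions gives:
\begin{quote}
$(*)$ If $W\cap\Lambda$ contains a line through $x$ for general $(x,\Lambda)\in I_u$, then the lines in $W$ through a general point form a family of dimension at least $m-u$. The same holds for smooth conics, with dimension at least $2(m-u)$.
\end{quote}
Put $a=b/2=6s+3$. We consider varieties with $\pi(W)\le s\deg W$ of increasing dimension.

\emph{Step 1: if $m=a$, a line or a smooth conic passes through a general point.} Let $\nu:X\to W$ be a resolution and let $H$ be the pullback of the hyperplane class. By Bertini's theorem, the preimage $C$ of a general curve section is smooth and irreducible. It has genus $\pi(W)$, and $H\cdot C=\deg W$. Adjunction gives
\[
-K_X\cdot C=(m-1)\deg W-(2\pi(W)-2)>(m-1-2s)\deg W=\tfrac23m\deg W .
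\]
The curves $C$ cover a dense open subset of $X$. By (B1), a general point of $X$ lies on a rational curve $R$ with $H\cdot R<3$. Since $\nu$ is an isomorphism near that point, $\nu(R)$ is an irreducible curve of degree at most two.

\emph{Step 2: if $m=b$, a line passes through a general point.} Apply Step~1 to general sections of dimension $a$. The pairs in $I_a$ that admit a line, and those that admit a smooth conic, form two constructible sets with dense union. So one of them contains a dense open set. If it is the first, we are done.

Otherwise, by $(*)$, the smooth conics $Q$ through a general point $x$ form a family of dimension at least $2(m-a)=m$. The pairs $(Q,y)$ with $y\in Q\setminus\{x\}$ then form a family of dimension at least $m+1$. So some $y\ne x$ lies on a positive-dimensional family of these conics. By (B2), $W$ contains a reducible or nonreduced cycle of degree two through $x$, and hence a line through $x$.

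\emph{Step 3: $m\ge b$.} Apply Step~2 to general sections of dimension $b$, and use $(*)$ with $u=b$.
\end{proof}

\subsection{Osculating lines}

The next lemma is a higher-dimensional form of the Cayley--Salmon flecnode theorem. Statements of this kind are known; see \cite{La,PRST}. We give a short proof using an idea that goes back to Mather \cite{Ma}.

\begin{lemma}\label{osc}
Let $\phi$ be holomorphic on an open set $U\subset\C^m$, and let $P_l(x,v)$ be the coefficient of $z^l$ in $\phi(x+zv)$. Let $Y\subset U\times\C^m$ be a connected, locally closed complex submanifold of codimension at most $t-2$, such that $Y\to U$ is a submersion. If $P_2,\dots,P_t$ vanish on $Y$, then $P_l$ vanishes on $Y$ for all $l\ge2$.
\end{lemma}

\begin{proof}
Suppose not. Let $N>t$ be the first index $\geq2$ with $P_N|_Y\ne0$, and fix $y_0\in Y$ with $P_N(y_0)\ne0$. Put $G(x,x_{m+1})=x_{m+1}-\phi(x)$. For $y=(x,v)\in Y$, put $p=(x,\phi(x))$ and $u=(v,d\phi_x(v))$. Then on $Y$ we have
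\begin{equation}\label{contact}
G(p+zu)=-P_N(y)z^N+O(z^{N+1}).
\end{equation}

Consider the map $\Psi(y,z)=p+zu$ to $\C^{m+1}$. Restrict it to a local section $x\mapsto(x,v(x))$ of $Y\to U$ through $y_0$, and use $(x,G)$ as coordinates on the target. It becomes
\[
(x,z)\mapsto\bigl(x+zv(x),\,-P_Nz^N+O(z^{N+1})\bigr),
\]
with Jacobian determinant $-NP_Nz^{N-1}+O(z^N)$. So $d\Psi$ is surjective at $(y_0,z_0)$ for some small $z_0\ne0$.

Let $R=\C[z]/(z^{N-1})$. With $p$ and $u$ evaluated at $y_0$, define a linear map
\[
\lambda:\C^{m+1}\to R,\qquad\lambda(w)=dG_{p+zu}(w).
\]
Differentiating \eqref{contact} in $z$ gives $\lambda(u)=0$. Differentiating it along a tangent vector of $Y$ at $y_0$, denoted by a dot, gives
\begin{equation}\label{var}
dG_{p+zu}(\dot p)+z\,dG_{p+zu}(\dot u)\equiv0\pmod{z^N}.
\end{equation}
Since $d\Psi$ is surjective, each $w\in\C^{m+1}$ has the form $\dot p+z_0\dot u+\gamma u$ with $\gamma\in\C$. Then $\lambda(w)=(z_0-z)\lambda(\dot u)$. So the image $M$ of $\lambda$ satisfies $M\subset(z_0-z)M$. By dimension these spaces are equal, and therefore $zM\subset M$. Also $\lambda(0,\dots,0,1)=1$. Hence $M=R$, and $\dim\ker\lambda=m+2-N$.

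A vector tangent to the fibre of $Y\to U$ has $\dot p=0$ and is determined by $\dot u$. By \eqref{var}, it has $\dot u\in\ker\lambda$. So the fibre has dimension at most $m+2-N$. Thus $Y$ has codimension at least $N-2\ge t-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{planes}}

Put $b=12s+6$ and $t=b+1$. Choose affine coordinates and a smooth dense open set $W^0\subset W$ on which projection to the first $m$ coordinates is \'etale. Locally, $W^0$ is the graph of holomorphic functions $\phi_1,\dots,\phi_c$. Let $P_{\alpha,l}(x,v)$ be the coefficient of $z^l$ in $\phi_\alpha(x+zv)$. This is a regular function on $W^0\times\C^m$, homogeneous of degree $l$ in $v$. Define closed subsets
\[
Z=\{P_{\alpha,l}=0:\ 1\le\alpha\le c,\ 2\le l\le t\},\qquad
Z_\infty=\{P_{\alpha,l}=0:\ 1\le\alpha\le c,\ l\ge2\}.
\]
For $v\ne0$, we have $(x,v)\in Z_\infty$ exactly when the tangent line at $x$ corresponding to $v$ lies in $W$.

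By Lemma~\ref{lines}, a general fibre of $Z_\infty\to W^0$ has dimension at least $m-b+1$. So $Z$ has an irreducible component $Y$ that dominates $W^0$ and has codimension at most $b-1=t-2$. By generic smoothness, Lemma~\ref{osc} applies to each $\phi_\alpha$ near a general point of $Y$. Hence $Y\subset Z_\infty$.

Let $(x,v)$ be a general point of $Y$. Then $v\neq0$, and $(x,v)$ lies on no other component of $Z$. We construct linear subspaces
\[
\C v=M_1\subset M_2\subset\dots\subset M_j,\qquad\dim M_i=i,
\]
inside the fibre $Z_x\subset\C^m$.

Suppose that $i<j$ and that $M_i$ has basis $v_1,\dots,v_i$. Expand $P_{\alpha,l}(x,\,y_1v_1+\dots+y_iv_i+u)$ in the variables $y_1,\dots,y_i$. The terms of degree $l$ vanish because $M_i\subset Z_x$. There are at most $l^i\le t^{j-1}$ other coefficients, and each is a form of positive degree in $u$. Over all $\alpha$ and $2\le l\le t$, this gives at most $ct^j$ forms. Their common zero set has dimension at least $m-ct^j\ge j>i$, so it contains some $u\notin M_i$. Put $M_{i+1}=M_i+\C u$. This lies in $Z_x$ by homogeneity.

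The set $\{x\}\times M_j$ is irreducible, lies in $Z$, and contains $(x,v)$. Therefore it lies in $Y\subset Z_\infty$, and $W$ contains a $j$-plane through $x$. Such points $x$ are dense in $W$. The union of the $j$-planes in $W$ is closed, so it equals $W$. \qed

\section{The degree of a twisted variety}\label{sec:bar}

We attach to $V$ numbers $e_1\le\dots\le e_k$ that play the role of the degrees of the equations of a complete intersection. They are read off a generic $k$-plane section, so that all constants are independent of $n$.

\begin{proposition}\label{structure}
Let $V\subset\PP^n_\C$ be irreducible of codimension $k$, where $1\le k<n$, and put $C_0=(2k)^{k^2}$. There are integers $1\le e_1\le\dots\le e_k$ such that, with $e_{k+1}=\infty$:
\begin{enumerate}
\item[(a)] $e_1\cdots e_k\le C_0\deg V$;
\item[(b)] whenever $e_{i+1}>e_i+C_0$, there is an irreducible variety $W\supset V$ of codimension $i$ in $\PP^n$ with $\pi(W)\le ke_i\deg W$.
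\end{enumerate}
\end{proposition}

Part (a) is a partial degree estimate of the type found in \cite{CP,Wa}. Part (b) lifts a variety from the generic section by differentiating with respect to the cutting plane, an idea used for lifting theorems in \cite{Gr}. We need two known bounds on Hilbert functions.

\begin{lemma}\label{hilb}
Let $T\subset\PP^k$ be a variety of pure codimension $i\geq1$, over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item[(a)] For $t\ge0$, we have $h_T(t)\le\deg T\binom{t+k-i}{k-i}\le(t+1)^{k-i}\deg T$.
\item[(b)] Suppose that $T$ is a union of irreducible components of the zero set of $i$ forms of degree at most $e$. Then $h_T(t)\ge\deg T\binom{t-ie+k-i}{k-i}$ for $t\ge ie$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Chardin's bound \cite{Ch}. Part (b) is due to Chardin and Philippon \cite[Corollaire 3]{CP}. We include a proof of the form stated here.

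First let $i=k$. Let $\mathfrak a$ be the ideal sheaf generated by the forms, so that $\mathfrak a(e)$ is globally generated. The multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^k)$ has the same zero set as $\mathfrak a$. Nadel vanishing \cite[Corollary 9.4.15]{Laz} gives $H^1(\PP^k,\mathcal J(t))=0$ for $t\ge ke$. The points of $T$ are isolated in the zero set of $\mathcal J$, so they impose independent conditions on forms of degree $t$, as required.

For $i<k$, cut by a general hyperplane, use induction on $k$, and sum \eqref{diff} over the degrees from $ie$ to $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
\emph{Step 1: the generic section.} Take an affine chart meeting $V$, with coordinates $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_{n-k})$. A general $k$-plane has the form $L_{A,B}=\{y=Ax+B\}$. Treat the entries of $A$ and $B$ as indeterminates, and use $y=Ax+B$ to identify
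\[
\mathcal R=\C[x,y,A]=\C[x,A,B].
\]
Put $K=\C(A,B)$ and $\fp=I(V)K[x]$. The ideal $I(V)\mathcal R$ is prime, and a general $k$-plane meets the affine part of $V$ transversally in $\deg V$ points. So $\fp$ is a maximal ideal of $K[x]$ of degree $\deg V$.

For a prime $\fq\subset K[x]$, let $\fq_{\le t}$ be its part of degree at most $t$ in $x$, and put $h_\fq(t)=\dim_KK[x]_{\le t}/\fq_{\le t}$. In characteristic zero, $\fq\overline K[x]$ is radical and equidimensional. Thus Lemma~\ref{hilb} applies to $h_\fq$.

Let $e_i$ be the least $t$ such that $\fp_{\le t}$ generates an ideal of height at least $i$ in the local ring $K[x]_\fp$. Since $K$ is infinite, we can choose $f_i\in\fp_{\le e_i}$ successively, each outside the minimal primes of $(f_1,\dots,f_{i-1})K[x]_\fp$. Then $(f_1,\dots,f_i)K[x]_\fp$ has height $i$.

Call $i$ a \emph{jump} if $e_i<e_{i+1}$. For a jump $i<k$, the ideal of $K[x]_\fp$ generated by $\fp_{\le e_{i+1}-1}$ has height exactly $i$. Choose a prime $\fq_i\subset\fp$ of height $i$ that contains $\fp_{\le e_{i+1}-1}$. Put $\fq_k=\fp$. For every jump $i$, the prime $\fq_i$ is minimal over $(f_1,\dots,f_i)$, and
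\begin{equation}\label{agree}
(\fq_i)_{\le t}=\fp_{\le t}\qquad\text{for }t<e_{i+1}.
\end{equation}

\emph{Step 2: degrees.} Put $\gamma_i=(2k)^{-ki}$. We show by induction on $i$ that
\begin{equation}\label{ind}
h_\fp(e_i-1)\ge\gamma_i\,e_1\cdots e_i\cdot e_i^{k-i}.
\end{equation}
If $i$ is a jump, then \eqref{ind}, \eqref{agree} and Lemma~\ref{hilb}(a) imply
\begin{equation}\label{degq}
\deg\fq_i\ge\gamma_i\,e_1\cdots e_i\ge e_1\cdots e_i/C_0 .
\end{equation}
For $i=1$, we have $\fp_{\le e_1-1}=0$, so $h_\fp(e_1-1)=\binom{e_1-1+k}{k}\ge\gamma_1e_1^k$. For the step from $i$ to $i+1\le k$, it is enough to prove
\[
h_\fp(e_{i+1}-1)\ge\gamma_i\,e_1\cdots e_i\Bigl(\frac{e_{i+1}}{2k}\Bigr)^{k-i}.
\]
If $e_{i+1}\le2ke_i$, this follows from \eqref{ind}, because $h_\fp$ is nondecreasing. Otherwise $i$ is a jump, and \eqref{agree} and Lemma~\ref{hilb}(b) give
\[
h_\fp(e_{i+1}-1)\ge\deg\fq_i\cdot\frac{(e_{i+1}-ie_i)^{k-i}}{(k-i)!}\ge\deg\fq_i\cdot\Bigl(\frac{e_{i+1}}{2k}\Bigr)^{k-i}.
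\]
Now \eqref{degq} completes the induction. The case $i=k$ of \eqref{degq} is part (a).

\emph{Step 3: lifting.} Suppose that $e_{i+1}>e_i+C_0$. Write $\fq=\fq_i$ and $S=K[x]_\fq$, and let $\mu$ be the length of $S/(f_1,\dots,f_i)S$. B\'ezout's inequality with multiplicities for proper components \cite[\S12.3]{Fu} gives $\mu\deg\fq\le e_1\cdots e_i$. So $\mu\le C_0$ by \eqref{degq}. By the definition of $\mu$,
\begin{equation}\label{power}
\fq^\mu S\subset(f_1,\dots,f_i)S .
\end{equation}

Let $\partial$ be one of the derivations
\[
\frac{\partial}{\partial A_{\alpha\beta}}-x_\beta\frac{\partial}{\partial B_\alpha}
\]
of $K[x]$. It kills $x$ and $y$, so it preserves $\fp$. It raises the degree in $x$ by at most one. By \eqref{agree}, therefore,
\[
\partial^lf_j\in\fp_{\le e_i+C_0}\subset\fq\qquad(j\le i,\ 0\le l\le\mu).
\]
Let $g\in\fq$, and write $g^\mu=\sum_{j\le i}u_jf_j$ with $u_j\in S$. Apply $\partial^\mu$ and reduce modulo $\fq S$. By the Leibniz rule, the left side becomes $\mu!\,(\partial g)^\mu$ and the right side becomes zero. Hence $\partial g\in\fq$.

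In the coordinates $(x,y,A)$ of $\mathcal R$, these derivations are just the partial derivatives in the entries of $A$. An ideal stable under them contains every coefficient of each of its elements, viewed as a polynomial in $A$. (Differentiate to extract a coefficient of top degree, subtract that term, and repeat.) So $\fq\cap\mathcal R$ is generated by the prime $\fq\cap\C[x,y]$. This prime has height $i$ and lies in $\fp\cap\C[x,y]=I(V)$. It defines an irreducible variety whose closure $W\subset\PP^n$ contains $V$, has codimension $i$, and satisfies $\fq=I(W)K[x]$.

\emph{Step 4: the genus.} By \eqref{power}, there is $u\in K[x]\setminus\fq$ with $u\,I(W)^\mu\subset(f_1,\dots,f_i)K[x]$. Specialize $A$ and $B$ to general complex values. Then $u$ vanishes identically on no component of $W\cap L_{A,B}$. So $W\cap L_{A,B}$ is a union of components of the zero set of the specialized polynomials $f_1,\dots,f_i$.

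Cutting further, the section $\Gamma$ of $W$ by a general $i$-plane consists of $\deg W$ isolated zeros of $i$ forms of degree at most $e_i$. Put $\sigma=ke_i$. By Lemma~\ref{hilb}(b), $h_\Gamma(t)=\deg W$ for $t\ge\sigma$. For a general curve section $C$ of $W$ and large $t$, \eqref{diff} now gives
\[
t\deg W+1-p_a(C)=h_C(t)\ge(t-\sigma+1)\deg W .
\]
Hence $\pi(W)\le p_a(C)\le\sigma\deg W$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
Passing to a component of top dimension, we may assume that $V$ is irreducible.

\emph{Over $\C$.} Take $e_1,\dots,e_k$ from Proposition~\ref{structure}, and fix $i\le k$. Let $l\ge i$ be the least index with $e_{l+1}>e_l+C_0$. Then $l\le k$ and $e_l\le e_i+kC_0$. Let $W\supset V$ be the variety of codimension $l$ given by part (b), and put $j=k-l+1$. Note that $j\le k-i+1\le k$.

We claim that $W$ is not a union of $j$-planes. Otherwise some irreducible projective family $\mathcal P$ of $j$-planes in $W$ covers $W$. Its universal plane $\mathcal U$ is irreducible of dimension $\dim\mathcal P+j$ and maps onto $W$. Every fibre of $\mathcal U\to W$ has dimension at least $\dim\mathcal U-\dim W$. So the preimage of $V$ has dimension at least
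\[
\dim\mathcal P+j-(\dim W-\dim V)=\dim\mathcal P+1 .
\]
Some plane of the family therefore meets $V$ in an infinite set. This plane lies in a $k$-plane, contradicting the assumption that $V$ is $1$-twisted. The claim follows.

Theorem~\ref{planes}, with $c=l$ and $s=ke_l$, now forces
\[
n-l<l\,(12ke_l+7)^j+j .
\]
Hence $n\le C_1e_i^{k-i+1}$, where $C_1$ depends only on $k$. This holds for every $i$, so Proposition~\ref{structure}(a) gives
\[
\deg V\ge C_0^{-1}\prod_{i=1}^k(n/C_1)^{1/(k-i+1)}=c_kn^{H_k}.
\]

\emph{Over other fields.} For a positive integer $D<c_kn^{H_k}$, consider the following first-order sentence: there are $\binom{n+D}{n}$ forms of degree $D$ whose common zero set in $\PP^n$ meets every $k$-plane in at least one and at most $D$ points.

Such a zero set has codimension $k$, and its components of top dimension are $1$-twisted of degree at most $D$. So the sentence is false over $\C$. By the Lefschetz principle, it is false over every algebraically closed field of characteristic zero or of sufficiently large characteristic. For a given $n$, only finitely many pairs $(k,D)$ occur, so the threshold depends only on $n$.

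On the other hand, an irreducible $1$-twisted variety of codimension $k$ and degree $D$ is cut out by forms of degree $D$, and it would make the sentence true by B\'ezout's inequality. This completes the proof.
\end{proof}

\end{document}
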